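\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Pa}{Painlev\'e}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\epsilon}
\newcommand{\jh}{\hat\jmath}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Global Singularity Analysis of Equations of Chazy--Bureau Type:
Cantor Sets of Movable Singularities in Every Nonrational Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chazy equation and Bureau's fourth-order equation are standard examples
whose singular behaviour is not captured by \Pa\ expansions. Formal
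exponential perturbations of an exact solution point to a natural barrier for
the first and to multivaluedness for the second. In this article, we treat them
as the cases $n=3,4$ of $u^{(n)}=(n-1)uu''-nu'^2$ and prove results that hold
for all solutions and all $n\ge3$. Apart from an explicit rational family, every
solution has nonisolated movable singularities, and near each of these the
singular set has positive Hausdorff dimension. We also determine all isolated
singularities. For Bureau's equation they are poles, so that its
multivaluedness is never due to an isolated branch point. It follows that all
meromorphic solutions, and all solutions in a wide class of closed forms, are
rational. Finally, we show that open sets of solutions with Cantor sets of
singularities survive the addition of arbitrary nondominant terms.
\end{abstract}

\section{Introduction}
A singularity of a solution of an ordinary differential equation (ODE) is
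called movable if its position depends on the initial data. The ODE has the
\Pa\ property if no solution is multivalued around such singularities. The
usual tests for this property look for Laurent series that carry a full set of
arbitrary constants. A famous example with no such series is the Chazy
equation
\begin{equation}
u'''=2uu''-3u'^2. \label{chazy}
\end{equation}
Its general solution is single-valued and is bounded by a circular natural
barrier \cite{chazy}. This is known because the equation can be solved by
modular functions.

No comparable solution is known for the equation
\begin{equation}
u''''=3uu''-4u'^2, \label{bureau}
\end{equation}
which Bureau \cite{bureau} met in his work on classification. It admits double
poles, with resonances $-3,-2,-1,20$. It also admits triple poles, whose
expansion is \textit{defective}: it has only the two resonances $-1,0$, and it
terminates after two terms.

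Conte, Fordy, and Pickering \cite{cfp} perturbed the double pole and found a
logarithm at the seventh order. Musette and Conte \cite{mc} linearized about
the two-term solution and found a logarithm at the first order. Hence
\eqref{bureau} lacks the \Pa\ property. Kruskal, Joshi, and Halburd \cite{kjh}
looked for the missing degrees of freedom in the nonlinear equation itself.
With $t=z-z_0$, they obtained the formal expansions
\begin{equation}
u\approx\frac a{t^3}+\frac{60}{t^2}
 +k_\pm t^{31/4}\exp\bigl(\pm2\sqrt{3a/t}\bigr), \label{wkb}
\end{equation}
and argued from their sectors of validity that the general solution is
multivalued. A similar expansion led them to the barrier of \eqref{chazy}.

These results concern perturbations of special solutions. They do not say
what singularities a given solution has, or whether further solutions may be
meromorphic. Eremenko's method for the latter question \cite{eremenko,cn}
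assumes that there are only finitely many Laurent expansions at a pole. This
fails for \eqref{bureau}, which has a free coefficient at the resonance $20$.

Our aim is to describe the singularities of all solutions. Equations
\eqref{chazy} and \eqref{bureau} are the first two members of the family
\begin{equation}
u^{(n)}=(n-1)uu''-nu'^2,\qquad n\ge3. \label{main}
\end{equation}
Put $m=n-2$. Substitution shows that each member has the solutions
\begin{equation}
u=\mathrm{const},\qquad u=\frac a{t^{m+1}}+\frac b{t^m},\qquad
b=(-1)^n\frac{(2n-3)!}{(n-2)!}, \label{trivial}
\end{equation}
with $a$ and $z_0$ arbitrary. We call these solutions \textit{trivial}. Our
main result, stated precisely in Section 2.1, is the following.
\begin{quotation}\noindent\em
Every nontrivial solution of \eqref{main} has nonisolated singularities. Near
each of them, the singular set has Hausdorff dimension at least $d(n)>0$. The
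only isolated singularities of solutions of Bureau's equation are poles.
\end{quotation}
In particular, if a nontrivial solution behaves like \eqref{wkb}, then $z_0$
is a limit of Cantor sets of other singularities. The logarithms of
\cite{cfp,mc} never appear as isolated branch points of an actual solution.

Self-similar clusters of singularities were observed numerically in other
systems by Chang, Greene, Tabor, and Weiss \cite{cgtw}. Calsamiglia, Deroin,
Frankel, and Guillot \cite{cdfg} proved that a generic algebraic foliation of
the plane has some holonomy germ with a Cantor set of singularities. Here the
equations are explicit and of arbitrary order, and the conclusion holds for
every nontrivial solution.

We borrow three ideas. The first is to study a scale-invariant ODE modulo
scaling, as in Guillot \cite{guillot} and Chiba \cite{chiba}. The second is the
use of exponential perturbations from \cite{kjh}. We follow them in a direction
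in which they grow, and show that they carry a solution a fixed distance away
from the family \eqref{trivial} along a short path. The third is the maximum
principle on a closed invariant set, which is familiar from the theory of
holomorphic foliations \cite{cls}.

Some questions remain. Our constant $d(n)$ comes from compactness and is not
explicit. For $n\ge4$, we do not show that the singular set contains a curve,
and we do not decide whether some nontrivial solution is single-valued on its
domain.

Sections 2 and 3 treat the two kinds of \Pa\ expansion, and Section 4
completes the proof of the main result. In Section 5, we give a precise form of
the multivaluedness found in \cite{mc,kjh}. Section 6 deals with perturbed
equations. All variables are complex unless stated otherwise.

\section{Regular-Singular Analysis}
In this section, we state our results and then study solutions that are close
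to the leading behaviour $bt^{-m}$.

\subsection{Solutions and Their Singularities}
Since solutions may be multivalued, we define singularities on their Riemann
surfaces.

\begin{defn}
The {\em surface} $S$ of a solution consists of all holomorphic germs obtained
from it by continuation in the finite plane. Distance on $S$ is the infimum of
the Euclidean lengths of paths. A {\em singularity} is a point of the metric
completion of $S$ that is not in $S$. Its {\em position} is the limiting value
of $z$. It is {\em isolated} if some neighbourhood contains no other
singularity.
\end{defn}

Poles and isolated essential singularities are isolated in this sense. So is
a branch point, of finite or infinite order, around which continuation is
unrestricted in a punctured disk.

\begin{theorem}\label{thm:main}
For each $n\ge3$ there is $d>0$ such that every nontrivial solution of
\eqref{main} has the following properties.
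\begin{enumerate}
\item It has a nonisolated singularity.
\item In every neighbourhood of every nonisolated singularity, the positions
of the singularities form a set of Hausdorff dimension at least $d$.
\item If $n$ is odd, it has no isolated singularity. If $n$ is even, then at
each isolated singularity it has a convergent expansion
\begin{equation}
u=t^{-m}\Psi(\gamma t^\rho),\qquad \Psi(X)=b+X+\cdots,\qquad\gamma\ne0,
\label{regular}
\end{equation}
where $\rho>0$ and the power series $\Psi$ depend only on $n$. For $n=4$ we
have $\rho=20$, so the singularity is a double pole.
\end{enumerate}
\end{theorem}

Khovanskii \cite{khov} proved that the class of multivalued functions with at
most countably many singular points in the plane is closed under the following
operations: differentiation, integration, composition, substitution into
meromorphic functions on $\CC^k$, and the solution of algebraic equations and
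linear ODEs with coefficients in the class. (Functional inversion, which is
needed to solve \eqref{chazy}, is not among them.) The class contains all
meromorphic functions on $\CC$ and all \Pa\ transcendents.
Theorem~\ref{thm:main} therefore has the following consequence.

\begin{cor}
A solution of \eqref{main} with at most countably many singular points is
trivial. This applies to every solution meromorphic in $\CC$, and to every
solution built from meromorphic functions and \Pa\ transcendents by the
operations above.
\end{cor}

The distance to the nonisolated singularities can be bounded in terms of the
initial data. Write $(x)_k=x(x+1)\cdots(x+k-1)$ and
\begin{equation}
Y=y_0y_4-4y_1y_3+3y_2^2,\qquad y_k=u^{(k)}/(m)_k. \label{Y}
\end{equation}
This is a multiple of the fourth Rankin--Cohen bracket of $u$ with itself
\cite{zagier}.

\begin{theorem}\label{thm:dist}
There is a constant $C=C(n)$ such that, for every solution of \eqref{main} and
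every $p\in S$ with $Y(p)\ne0$, a nonisolated singularity lies within distance
$C|Y(p)|^{-1/(2n)}$ of $p$.
\end{theorem}

\subsection{Scaling and the Trivial Solutions}
We call $j=(u,u',\dots,u^{(n-1)})=(j_0,\dots,j_{n-1})$ the \textit{jet} of a
solution and write \eqref{main} as $j'=V(j)$. The symmetry
$u(z)\mapsto\lambda^mu(z_0+\lambda z)$ gives $j_k$ the \textit{weight} $m+k$.
Put
\[
\lambda\cdot j=(\lambda^{m+k}j_k)_k,\qquad
\|j\|=\max_k|j_k|^{1/(m+k)},\qquad \jh=\|j\|^{-1}\cdot j.
\]
Then $\|\lambda\cdot j\|=|\lambda|\,\|j\|$, and $\jh$ lies in the compact set
$\Sigma=\{\|j\|=1\}$. The local existence theorem and scaling give $c_0>0$
such that
\begin{equation}
\|j(p)\|\,\dist(p,\xi)\ge c_0 \label{cauchy}
\end{equation}
for each $p\in S$ and each singularity $\xi$. Conversely, a Cauchy sequence in
$S$ on which $\|j\|\to\infty$ converges to a singularity.

Let $\RR\subset\CC^n$ be the set of jets of trivial solutions. With
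$A=at^{-m-1}$ and $q=1/t$, it is the image of the polynomial map
$R:\CC^2\to\CC^n$ given by
\begin{equation}
R_k(A,q)=(-q)^k\bigl\{(m+1)_kA+(m)_k\,bq^m\bigr\}. \label{param}
\end{equation}
The constant solutions correspond to $q=0$. The map $R$ is weighted
homogeneous, and $R_0=R_1=0$ only at the origin. So $R$ is finite and proper,
and $\RR$ is an algebraic set.

On a trivial solution, $y_k$ is $(-q)^k$ times an affine function of $k$, which
gives $Y=0$. Using \eqref{main} when $n\le4$, we regard $Y$ as a polynomial in
$j$ of weight $2n$. We fix a finite set $\FF$ of weighted homogeneous
polynomials that contains $Y$ and has $\RR$ as its common zero set.

\subsection{Resonances}
Substituting $u=bt^{-m}+\gamma t^{r-m}$ into \eqref{main} and keeping the terms
linear in $\gamma$ gives the resonance polynomial
\begin{equation}
\chi(r)=\prod_{k=0}^{n-1}(r-m-k)-b\bigl\{(n-1)r^2+(n-3)r+2m\bigr\}.
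\label{chi}
\end{equation}
It has the root $-1$, which comes from translation. For $n=4$ it equals
$(r+1)(r+2)(r+3)(r-20)$.

\begin{lemma}\label{lem:res}
If $n$ is odd, $\chi$ has no root in $[0,\infty)$. If $n$ is even, it has
exactly one root $\rho$ there. This root is simple and $\rho\ge2n+1$.
\end{lemma}

\begin{proof}
The modulus of the product in \eqref{chi} is symmetric about $r=(3n-5)/2$. It
is at most $(m)_n=m|b|$ on $[0,m]$, and at most $n!\le(m)_n$ between the zeros
of the product. The quadratic in braces is at least $2m$ for $r\ge0$. Hence
there is no root in $[0,3n-5]$.

For larger $r$ the product is positive. Its logarithmic derivative exceeds
$n/r$, while that of the quadratic is at most $2/r$. Their quotient therefore
has positive derivative, and it increases from a value below $|b|$ to infinity.
It takes the value $b$ once if $n$ is even and never if $n$ is odd. Finally,
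$3n-5\ge2n+1$ for $n\ge6$, and $\rho=20$ for $n=4$.
\end{proof}

\subsection{The Fuchsian Region}
Let $P$ be the jet of $bz^{-m}$ at $z=1$. Write jets near the scaled copies of
$P$ as
\[
j=\mu\cdot\bigl(P+(0,y)\bigr),\qquad \mu\ne0,\quad y\in\CC^{n-1}
\text{ small}.
\]
This representation is unique, because $u=b\mu^m$ and $u'/u=\mu(-m+O(y))$. We
introduce a new independent variable by $d\tau=\mu\,dz$ and denote $d/d\tau$ by
a dot. By scale invariance, \eqref{main} becomes a holomorphic autonomous
system
\[
\dot y=Ky+O(|y|^2),\qquad \dot\mu/\mu=-1+O(y),
\]
whose right sides depend only on $y$. The eigenvalues of $K$ are the roots of
$\chi$, with one copy of $-1$ removed.

Suppose that $n$ is even. No multiple $k\rho$ with $k\ge2$ is an eigenvalue. So
the classical Briot--Bouquet convergence theorem gives a holomorphic invariant
curve tangent to the eigenvector for $\rho$, with a parameter $\zeta$ that
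satisfies $\dot\zeta=\rho\zeta$. On this curve, two integrations give, after a
shift of $\tau$,
\begin{equation}
\zeta=\zeta_0e^{\rho\tau},\qquad \mu=e^{-\tau}f_1(\zeta),\qquad
t=z-z_0=e^\tau f_2(\zeta), \label{curve}
\end{equation}
where the $f_i$ are holomorphic and $f_i(0)=1$. Solving
$\zeta f_2(\zeta)^\rho=\zeta_0t^\rho$ for $\zeta$ puts $u=b\mu^m$ into the form
\eqref{regular}. The linear term of $\Psi$ is nonzero, since otherwise $y$ would
be $O(\zeta^2)$. By the Chu--Vandermonde identity, such a solution has
\begin{equation}
Y\sim b\gamma\,t^{\rho-2n}\sum_{k=0}^4(-1)^k\binom4k\frac{(m-\rho)_k}{(m)_k}
 =b\gamma\,\frac{(\rho)_4}{(m)_4}\,t^{\rho-2n}. \label{Yreg}
\end{equation}

We call a singularity of a nontrivial solution \textit{regular} if it is the
centre $t=0$ of an expansion \eqref{regular}, and \textit{irregular} otherwise.
Since $\rho$ is real, \eqref{regular} converges for small $|t|$ uniformly in
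$\arg t$. So a regular singularity is isolated, and $\jh$ tends to $\RR$ as we
approach it. For odd $n$ we call all singularities irregular.

For even $n$, replace $y$ by coordinates $(\zeta,\eta)$ in which the invariant
curve is $\eta=0$. For odd $n$, put $\eta=y$ and omit $\zeta$. In both cases
\[
\dot\eta=\bigl(B+O(|\zeta|+|\eta|)\bigr)\eta,
\]
where $B$ has no eigenvalue in $[0,\infty)$. The following standard cone
estimate lets us choose a direction in which $\eta$ grows. The variable $s$
is always real and nonnegative.

\begin{lemma}\label{lem:cone}
Let $B$ be a square matrix, and let $\Theta$ be a finite subset of the unit
circle such that $\Re(\omega\beta)\ne0$ for all $\omega\in\Theta$ and all
eigenvalues $\beta$. There are a norm, a number $\kappa>0$, and for each
$\eta_0\ne0$ an eigenvalue $\beta(\eta_0)$, with the following property. If
$\omega\in\Theta$, $\Re(\omega\beta(\eta_0))>0$, and
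\[
d\eta/ds=(\omega B+E(s))\eta,\qquad \eta(0)=\eta_0,\qquad |E(s)|\le\kappa,
\]
then $e^{-\kappa s}|\eta(s)|$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $3\kappa=\min|\Re(\omega\beta)|$. On each generalized eigenspace choose a
Hermitian norm in which the nilpotent part of $B$ has norm at most $\kappa$.
Let $|\eta|$ be the largest of the norms of the components $\eta_\beta$, and let
$\beta(\eta_0)$ belong to a largest component of $\eta_0$. The derivative of
$|\eta_\beta|$ differs from $\Re(\omega\beta)|\eta_\beta|$ by at most
$2\kappa|\eta|$. So a largest component grows at relative rate at least
$\kappa$ if $\Re(\omega\beta)>0$, and decreases otherwise. The maximum is
attained initially by a component of the first kind, and therefore always is.
\end{proof}

Here we take $\Theta=\{e^{\pm i\theta}\}$ with $\theta$ slightly greater than
$\pi/2$. Then the hypothesis holds, and each eigenvalue has
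$\Re(\omega\beta)>0$ for at least one $\omega\in\Theta$. For small $\E>0$,
define the \textit{Fuchsian region} $Z_F$ and its subset $T$ by
\[
Z_F=\{|\zeta|<\E,\ |\eta|<\E\},\qquad T=\{0<|\zeta|<\E,\ \eta=0\},
\]
with $\mu\ne0$ arbitrary. For odd $n$, the set $T$ is empty. Until $\E$ is fixed
in Section 3.2, $C$ denotes positive constants independent of $\E$ and of the
solution, and $f\asymp g$ means that $1/C\le f/g\le C$.

\begin{lemma}\label{lem:F}
Suppose that a nontrivial solution has $j(p)\in Z_F\setminus T$. Then there is
$p_1\in S$ with $j(p_1)\in\partial Z_F$,
\[
\|j(p_1)\|\ge\|j(p)\|/C,\qquad \dist(p,p_1)\le C/\|j(p)\|.
\]
\end{lemma}

\begin{proof}
We have $\eta\ne0$ at $p$. Continue the solution along $\tau=\omega s$, with
$\omega$ chosen by Lemma~\ref{lem:cone}. Since $|\eta|$ grows exponentially, the
jet reaches $\partial Z_F$. Since $\Re\omega<0$ and $\E$ is small, we have
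$|\mu(s)|\ge|\mu(0)|e^{s/C}$ until then. The path has length
$\int ds/|\mu|\le C/|\mu(0)|$, and $|\mu|\asymp\|j\|$.
\end{proof}

\section{Irregular-Singular Analysis}
In this section, we show that a nontrivial solution also leaves the
neighbourhood of the defective expansion along a short path. We then deduce
that its normalized jet visits a fixed compact set, disjoint from $\RR$,
arbitrarily near each irregular singularity.

\subsection{The Defective Region}
As $t\to0$ in \eqref{trivial} with $a\ne0$, the jet tends, up to scaling, to
$(1,0,\dots,0)$. This point has the single preimage $(A,q)=(1,0)$ under
\eqref{param}, and the Jacobian of $(R_0,R_1)$ is nonzero there. So we can use
the local coordinates
\[
j=\mu\cdot\bigl(R(1,x)+(0,0,\eta)\bigr),\qquad x\in\CC,\quad\eta\in\CC^m,
\]
in which $\RR$ is given by $\eta=0$. (The scale $\mu$ is determined up to an
$m$th root of unity, and any choice will do.) For small $x$ and $\eta$,
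\begin{equation}
\|j\|\asymp|\mu|\asymp|u|^{1/m},\qquad u'/u=-(m+1)\mu x\,(1+O(x)).
\label{sizes}
\end{equation}

Again put $d\tau=\mu\,dz$. On $\RR$ we have $A=\mu^m$, $q=\mu x$,
$A'=-(m+1)qA$, and $q'=-q^2$. Since $\RR$ is invariant, \eqref{main} takes the
form
\begin{equation}
\begin{gathered}
\dot x=\frac{x^2}m+O(\eta),\qquad
\frac{\dot\mu}\mu=-\frac{m+1}m\,x+O(\eta),\\
\dot\eta=\bigl(B+O(|x|+|\eta|)\bigr)\eta.
\end{gathered}\label{def}
\end{equation}
The linearization of \eqref{main} at $u=1$ is $\nu^{(n)}=(n-1)\nu''$, and to
first order $\eta=(\nu'',\dots,\nu^{(n-1)})$. So the eigenvalues of the present
matrix $B$ are the roots of $\beta^m=n-1$. On a trivial solution
$\tau=-m(a/t)^{1/m}$, and for $n=4$ the functions $e^{\beta\tau}$ are the
exponentials in \eqref{wkb}.

We apply Lemma~\ref{lem:cone} with $\Theta=\{\pm\omega_0,\pm i\omega_0\}$ for a
generic $\omega_0$. From now on, $\kappa$ is the constant obtained in this way.
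The \textit{defective region} is
\[
Z_D=\{|x|<\E,\ |\eta|<\E\},
\]
with $\mu\ne0$ arbitrary. For small $\E$, the closures of $Z_D$ and $Z_F$ meet
only at $0$. Indeed, $u'^m/u^{m+1}$ is near $0$ on the first region and near
$(-m)^m/b$ on the second.

\begin{lemma}\label{lem:D}
Suppose that a nontrivial solution has $j(p)\in Z_D$, with coordinates
$(\mu_0,x_0,\eta_0)$. Then it can be continued along a segment $\tau=\omega s$,
$0\le s\le s_1$, to a point where $|\eta|=\E$. We have
$|\eta_0|\le\E e^{-\kappa s_1}$, and on the segment
\[
|x|\le C\E,\qquad |\dot\mu/\mu|\le C\E,\qquad |\mu|\ge|\mu_0|/C.
\]
If $u'(p)\ne0$, the path has length at most $C|u(p)/u'(p)|$ in the $z$-plane.
\end{lemma}

\begin{proof}
One of the two pairs of opposite directions in $\Theta$ satisfies
$|\Re(\omega x_0)|\le|x_0|/\sqrt2$. Since $\eta_0\ne0$, we can choose $\omega$ in
this pair with $\Re(\omega\beta(\eta_0))>0$. Then, for $\tau=\omega s$,
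\begin{equation}
|1-x_0\tau/m|^2\ge(1-2^{-1/2})\bigl(1+|x_0s/m|^2\bigr). \label{line}
\end{equation}
We compare the solution with the one that has $\eta=0$, namely
\[
\tilde x=\frac{x_0}{1-x_0\tau/m},\qquad
\tilde\mu=\mu_0(1-x_0\tau/m)^{m+1}.
\]
By \eqref{line}, $|\tilde x|\le2\E$.

Let $\E_0$ be a small constant independent of $\E$. As long as $|x|\le\E_0$
and $|\eta|\le\E$, Lemma~\ref{lem:cone} gives
$|\eta(s')|\le e^{-\kappa(s-s')}|\eta(s)|$ for $s'\le s$, and \eqref{def} gives
\[
\Bigl|\frac d{ds}(x-\tilde x)\Bigr|\le\frac\kappa2|x-\tilde x|+C|\eta|.
\]
Gronwall's inequality now yields
\[
|x-\tilde x|(s)\le C\int_0^se^{\kappa(s-s')/2}|\eta(s')|\,ds'\le C|\eta(s)|.
\]
Hence $|x|\le C\E<\E_0$. The estimates therefore persist until $|\eta|=\E$,
which happens at a finite value $s_1$. Moreover,
\[
|\log(\mu/\tilde\mu)|\le C\int_0^{s_1}|\eta|\,ds\le C\E.
\]
Together with \eqref{line}, this gives $|\mu|\ge|\mu_0|(1+|x_0|s)^{m+1}/C$. So
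the length $\int ds/|\mu|$ is at most $C/|\mu_0x_0|$, and \eqref{sizes}
completes the proof.
\end{proof}

\subsection{Marked Points}
We now fix $\E$ so small that the preceding results hold and that, on the
paths of Lemma~\ref{lem:D},
\begin{equation}
|\dot\mu/\mu|\le\kappa_1:=\kappa/(w_0+1), \label{slow}
\end{equation}
where $w_0$ is the largest weight of a polynomial in $\FF$. From here on,
constants may depend on $\E$.

\begin{prop}\label{prop:mark}
There is a compact set $\KK\subset\Sigma\setminus\RR$ with the following
property. If a nontrivial solution has $j(p)\notin T$, then there is $p'\in S$
with $\jh(p')\in\KK$, $\|j(p')\|\ge\|j(p)\|/C$, and
\[
\dist(p,p')\le
\begin{cases}
C/\|j(p)\|&\text{if }j(p)\notin Z_D,\\
C|u(p)/u'(p)|&\text{if }j(p)\in Z_D.
\end{cases}
\]
\end{prop}

\begin{proof}
The compact set $(\RR\cap\Sigma)\setminus(Z_F\cup Z_D)$ consists of jets of
nonconstant trivial solutions with $a\ne0$. From each such jet, a segment
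directed at the pole leads to a jet in $Z_D$ with $\|j\|>1$ and $u'\ne0$. By
continuous dependence and compactness, this set has an open neighbourhood $N$
in $\Sigma$ such that, from each jet in $N$, a path of length at most $C$ leads
to a jet in $Z_D$ with $\|j\|>1$ and $|u/u'|\le C$.

Let $\KK$ be the union of $\Sigma\setminus(Z_F\cup Z_D\cup N)$ and the set of
jets in $\Sigma$ that satisfy $|x|\le C\E$, $|\eta|=\E$, as at the end of a path
in Lemma~\ref{lem:D}. It is compact and disjoint from $\RR$.

If $j(p)\in Z_D$, we apply Lemma~\ref{lem:D}. If $j(p)\notin Z_F\cup Z_D$, then
$\jh(p)$ lies in $\KK$ or in $N$. In the latter case we follow the rescaled path
into $Z_D$ and then apply Lemma~\ref{lem:D}. If $j(p)\in Z_F\setminus T$,
Lemma~\ref{lem:F} reduces us to the preceding case.
\end{proof}

We call a point of $S$ \textit{marked} if $\jh\in\KK$ there.

\begin{prop}\label{prop:rec}
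Every irregular singularity of a nontrivial solution is a limit of marked
points.
\end{prop}

\begin{proof}
Take a path of finite length in $S$ that tends to the singularity, and let $D$
denote the remaining length. By \eqref{cauchy}, $\|j\|\ge c_0/D$. If
$j\notin T\cup Z_D$ for arbitrarily small $D$, then Proposition~\ref{prop:mark}
gives marked points within distance $CD$ of the singularity. Otherwise, by
connectedness, a final part of the path has all its jets in $T$ or all its jets
in $Z_D$.

In the first case \eqref{curve} holds along the path. Since $\mu\to\infty$, we
have $\Re\tau\to-\infty$ and $t\to0$. So the singularity is regular, contrary
to hypothesis.

In the second case $|u|\ge D^{-m}/C$ by \eqref{sizes}. If $|u'/u|<1/(2D)$ held
for all small $D$, integration would give $u=O(D^{-1/2})$. Hence
$|u/u'|\le2D$ for arbitrarily small $D$, and Proposition~\ref{prop:mark} again
gives marked points within distance $CD$.
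\end{proof}

\section{Global Singularity Analysis}
In this section, we show that every nontrivial solution has irregular
singularities at two different positions. Repeating this on smaller and
smaller scales produces the Cantor sets.

\subsection{A Maximum Principle}
Fix a nontrivial solution. We call $F\in\FF$ \textit{admissible} if $F=Y$ or
if the solution has no jet in $T$. Some admissible $F$ does not vanish
identically on $S$. This follows from \eqref{Yreg} if the solution has a jet
in $T$, and from the definition of $\FF$ otherwise.

\begin{lemma}\label{lem:decay}
Let $h\ge0$ be a function on $S$ with Lipschitz constant $1$, and put
$H=h\|j\|$. Suppose that $H\le L$ at all marked points. If $F$ is admissible
and has weight $w$, then
\[
H^{w+1}|F(\jh)|\le C_L\quad\text{on }S,
\]
where $C_L$ depends only on $L$ and $n$.
\end{lemma}

\begin{proof}
First suppose that $j(p)\notin T\cup Z_D$. With $p'$ as in
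Proposition~\ref{prop:mark},
\begin{equation}
h(p)\le L/\|j(p')\|+\dist(p,p')\le C_L/\|j(p)\|. \label{first}
\end{equation}
So $H(p)\le C_L$, which suffices because $F$ is bounded on $\Sigma$.

Next suppose that $j(p)\in Z_D$, and follow the path of Lemma~\ref{lem:D}.
Since $|dz/ds|=1/|\mu|$, inequality \eqref{slow} gives
\[
\Bigl|\frac d{ds}\bigl(h|\mu|\bigr)\Bigr|\le1+\kappa_1h|\mu|
\]
almost everywhere. The endpoint is marked, so integrating backwards yields
$H(p)\le C_Le^{\kappa_1s_1}$. On the other hand, $F$ vanishes for $\eta=0$, so
$|F(\jh(p))|\le C|\eta_0|\le Ce^{-\kappa s_1}$. The claim follows because
$(w+1)\kappa_1\le\kappa$.

Finally suppose that $j(p)\in T$, so that $F=Y$ and $w=2n$. In \eqref{curve},
increase $\tau$ by the real amount $s_1$ that makes $|\zeta|=\E$. We reach a
point $p_1$ with $j(p_1)\notin T\cup Z_D$ and
\[
\|j(p_1)\|\asymp e^{-s_1}\|j(p)\|,\qquad \dist(p,p_1)\le C/\|j(p_1)\|.
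\]
Applying \eqref{first} at $p_1$ gives $H(p)\le C_Le^{s_1}$. Also
$|Y(\jh(p))|\le C|\zeta(p)|\le Ce^{-\rho s_1}$. The claim follows because
$\rho\ge2n+1$ by Lemma~\ref{lem:res}.
\end{proof}

\begin{prop}\label{prop:max}
Let $\ell=1$, or let $\ell=z-z_*$ for some $z_*\in\CC$. For every nontrivial
solution, $|\ell|\,\|j\|$ is unbounded on the set of marked points.
\end{prop}

\begin{proof}
Suppose that it is bounded. Choose an admissible $F$ that is not identically
zero on $S$, and put $J=\ell\cdot j$ wherever $\ell\ne0$.
Lemma~\ref{lem:decay} with $h=|\ell|$ gives
\begin{equation}
\|J\|\,|F(J)|\le C_L. \label{proper}
\end{equation}
In the variable $v$ defined by $dv=dz/\ell$, the vector $J$ satisfies the
autonomous polynomial system
\begin{equation}
dJ_k/dv=V_k(J)+\ell'(m+k)J_k, \label{auto}
\end{equation}
where $\ell'$ is the constant $0$ or $1$. Let $\mathcal C$ be the closure in
$\CC^n$ of the set of values of $J$. A local solution of \eqref{auto} through
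one of these values describes a continuation of $u$. Hence $\mathcal C$ is
invariant under the local complex flow of \eqref{auto}.

By \eqref{proper}, $|F|$ attains a positive maximum on $\mathcal C$, and the set
$\mathcal C_*$ where it does so is compact. The maximum modulus principle,
applied to $F$ as a function of $v$, shows that $\mathcal C_*$ is also invariant.
So a solution of \eqref{auto} that starts in $\mathcal C_*$ is entire and bounded.
By Liouville's theorem, it is an equilibrium.

If $\ell=1$, an equilibrium is the jet of a constant solution of \eqref{main}.
If $\ell=z-z_*$, it corresponds to a solution $u=c(z-z_*)^{-m}$, and
substitution gives $c=0$ or $c=b$. In each case the equilibrium lies in $\RR$,
where $F=0$. This is a contradiction.
\end{proof}

\subsection{Construction of the Cantor Sets}
Fix a compact neighbourhood $\KK'$ of $\KK$ in $\Sigma\setminus\RR$. We call a
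point of $S$ a \textit{node} if $\jh\in\KK'$ there, and we call
$\sigma=1/\|j\|$ its \textit{size}. A Cauchy sequence of nodes whose sizes tend
to zero converges to a singularity. This singularity is irregular, because
$\jh$ stays away from $\RR$.

We use the following compactness argument three times. Suppose that, for each
initial jet in $\KK'$, we can find paths to marked points such that certain
strict inequalities hold between lengths, positions, and sizes. For nearby
initial jets, the same paths lead to points with $\jh$ in the interior of
$\KK'$, and the inequalities still hold. So finitely many choices of paths serve
for all of $\KK'$. By scaling, they serve for all nodes of all solutions.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:dist}]
\textit{Step 1.} By Proposition~\ref{prop:max} with $\ell=1$, every nontrivial
solution has marked points of arbitrarily small size. By compactness, there is
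$L_1$ such that each node of size $\sigma$ is within distance $L_1\sigma$ of a
node of size less than $\sigma/2$. Iterating, we find an irregular singularity
within distance $2L_1\sigma$ of each node. In particular, every nontrivial
solution has an irregular singularity.

\textit{Step 2.} Let $z_*$ be the position of an irregular singularity. By
Proposition~\ref{prop:max} with $\ell=z-z_*$, there is a marked point with
position $z_1$ and size $\sigma_1$ such that $|z_1-z_*|>2L_1\sigma_1$. By
Proposition~\ref{prop:rec} and \eqref{cauchy}, there is a second marked point,
close to the singularity, such that
\[
|z_1-z_2|>2L_1(\sigma_1+\sigma_2).
\]
For any two nodes that satisfy this inequality, Step 1 gives irregular
singularities with different positions. By compactness, there is $L$ such that
each node of size $\sigma$ is at distance less than $L\sigma$ from two irregular
singularities with different positions.

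\textit{Step 3.} With $L$ now fixed, choose marked points very close to these
two singularities. Their sizes are arbitrarily small, while their positions
stay apart. By compactness, there is $\delta\in(0,1/2)$ such that each node of
size $\sigma$ is joined by paths of length less than $L\sigma$ to two nodes that
satisfy
\begin{equation}
\delta\sigma<\sigma_i<\sigma/2,\qquad
|z_1-z_2|>2L(\sigma_1+\sigma_2)+\delta\sigma. \label{children}
\end{equation}
We call these nodes its \textit{children}.

\textit{Step 4.} Starting from a node of size $\sigma$, we obtain an infinite
binary tree of nodes, all within distance $2L\sigma$ of the first. Each infinite
branch converges to an irregular singularity. If two branches agree for exactly
$k$ steps, then by \eqref{children} the positions of their limits differ by at
least $\delta^{k+1}\sigma$. So these positions form a Cantor set.

Give each child probability $1/2$, and transfer the resulting measure to the
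Cantor set. A subset of diameter less than $\delta^k\sigma$ has measure at most
$2^{-k}$. By the mass distribution principle, the Cantor set has Hausdorff
dimension at least
\[
d=\frac{\log2}{\log(1/\delta)}.
\]

By Proposition~\ref{prop:rec} and \eqref{cauchy}, such a tree and its limits can
be placed in any neighbourhood of any irregular singularity. Hence irregular
singularities are nonisolated, whereas regular ones are isolated. This proves
all three parts of Theorem~\ref{thm:main}.

If $Y(p)\ne0$, the solution is nontrivial. Let $h$ be the distance to its set of
irregular singularities. By Step 1, Lemma~\ref{lem:decay} applies with the bound
$2L_1$. It shows that $h^{2n}|Y(j)|=H^{2n}|Y(\jh)|$ is bounded by a constant
depending only on $n$ where $H\ge1$. The same is clear where $H\le1$. This
proves Theorem~\ref{thm:dist}.
\end{proof}

\section{Multivaluedness}
Solutions of Bureau's equation have no isolated branch points, but they can be
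multivalued along a loop that encloses nonisolated singularities. In this
section, we determine when this happens near a trivial solution. For $n=4$,
the logarithm in the linearized equation below is the one found by Musette and
Conte \cite{mc}.

Let $u_0=az^{-m-1}+bz^{-m}$ with $a\ne0$, and let $\Gamma$ be a circle centred
at $0$, with a base point. Continuation around $\Gamma$ defines a holomorphic
map $M$ on jets near that of $u_0$. The jet of $u_0$ is a fixed point of $M$.

\begin{theorem}
For $n\ge4$, the fixed points of $M$ near the jet of $u_0$ form a proper analytic
subset, so all other nearby jets give multivalued solutions. For $n=4$, this
subset is a smooth hypersurface, and its solutions are holomorphic throughout
the exterior of $\Gamma$, including infinity.
\end{theorem}

\begin{proof}
The derivative $DM$ at the jet of $u_0$ is the monodromy of the equation
linearized about $u_0$. That equation has a regular singular point at infinity.
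A series $\sum c_rz^{r-m}$ solves it when
\begin{equation}
\chi(r)\,c_r=(n-1)a\,(r+2)(r+3)\,c_{r+1}. \label{rec}
\end{equation}
Suppose that $DM$ is the identity. Then all solutions of the linearized
equation are meromorphic at infinity. So the roots of $\chi$ are $n$ distinct
integers, and each is the highest index of one such series. For $n\ge4$, the sum
of the roots of \eqref{chi} is positive. Hence some root is positive, and by
Lemma~\ref{lem:res} it is $\rho$. Starting from $c_\rho=1$, relation \eqref{rec}
gives $c_{\rho-1},\dots,c_0\ne0$. At $r=-1$ it reads $0=2(n-1)ac_0$, which is
impossible. Therefore some component of $M-\mathrm{id}$ has nonzero
differential, and the fixed points lie in a smooth hypersurface.

Now let $n=4$. The matrix $K$ of Section 2.4 has eigenvalues $-2,-3,20$. The
first two have a holomorphic stable manifold. They are nonresonant, so the flow
on this manifold is linearizable by Poincar\'e's theorem (see
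\cite[Chapter~I]{iy} for both facts). The integrations that led to
\eqref{curve} produce no logarithms, because $2k+3l\ne1$ for integers
$k,l\ge0$. We obtain the solutions
\[
u=t^{-2}\bigl(60+\gamma_2t^{-2}+\gamma_3t^{-3}+\cdots\bigr),\qquad t=z-z_0,
\]
where the bracket is a convergent power series in $\gamma_2t^{-2}$ and
$\gamma_3t^{-3}$.

This family contains $u_0$, for which $y\to0$ as $z\to\infty$. Its members close
to $u_0$ can be continued inwards along all radii as far as $\Gamma$, so their
jets are fixed by $M$. The coefficients of $z^{-3},z^{-4},z^{-5}$ show that the
derivatives with respect to $z_0,\gamma_2,\gamma_3$ are linearly independent.
These jets therefore form a three-dimensional manifold, which must coincide
locally with the hypersurface above.
\end{proof}

\section{Scaling Limits}
In this section, we consider equations that reduce to \eqref{main}, or to a
nearby equation, under the scaling limit of \Pa's $\alpha$-method. The tree of
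Section 4.2 uses only finitely many paths and strict inequalities, so it is
stable under perturbation.

Consider
\begin{equation}
u^{(n)}=G(z,u,u',\dots,u^{(n-1)}), \label{pert}
\end{equation}
where $G$ is a polynomial in the jet, its monomials have weight at most $2n-2$,
and its coefficients are holomorphic near $z_0$. We call the monomials of weight
$2n-2$ \textit{dominant}. For $n=4$ they are $uu''$, $u'^2$, and $u^3$.

\begin{theorem}
For each $n\ge3$ there is $\E_1>0$ with the following property. Suppose that
the dominant coefficients of \eqref{pert} at $z_0$ differ from those of
\eqref{main} by less than $\E_1$. Then, for each disk centred at $z_0$, there is
a nonempty open set of initial data at $z_0$ for which the positions of the
singularities in that disk contain a Cantor set of dimension at least $d$.
\end{theorem}

\begin{proof}
Define nodes for \eqref{pert} by the same set $\KK'$. Step 3 above covers $\KK'$
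by finitely many compact sets. On each of them, two fixed paths lead to points
that have $\jh$ in the interior of $\KK'$ and satisfy \eqref{children}. This
remains true for every equation that is close enough to \eqref{main} on a fixed
compact set of points and jets.

At a node with position $z_1$ and size $\sigma$, put
$U(Z)=\sigma^mu(z_1+\sigma Z)$. In the equation for $U$, the coefficient of a
monomial of weight $w$ is evaluated at $z_1+\sigma Z$ and multiplied by
$\sigma^{2n-2-w}$. So this equation is as close to \eqref{main} as required,
provided that $\E_1$, $\sigma$, and $|z_1-z_0|$ are small.

Take initial data $\sigma^{-1}\cdot j$ at $z_0$, with $j$ in the interior of
$\KK'$ and $\sigma>0$ sufficiently small. These data form a nonempty open set.
By induction, all descendants exist, have size at most $\sigma$, and lie within
$2L\sigma$ of $z_0$. Each branch converges to a singularity because
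$\|j\|\to\infty$ along it, and the dimension estimate of Step 4 is unchanged.
\end{proof}

In particular, whatever nondominant terms are added to Bureau's equation, an
open set of its solutions has uncountably many movable singularities.

\end{document}
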